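\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\na{\nabla}
\def\de{\delta}
\def\D{\mathcal D^{2,t+1}(\R^n)}
\def\hatde{\hat{\de}_{\rm GNS}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{An elementary proof of stability for the sharp
Gagliardo--Nirenberg--Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 26D10, 46E35.}
\footnotetext{\emph{Key words and phrases}: Gagliardo--Nirenberg--Sobolev
inequality, stability, Knothe map.}
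\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
By comparing the Knothe maps associated with different orderings of the
coordinates, we give a short proof of Nguyen's stability theorem for the sharp
Gagliardo--Nirenberg--Sobolev inequalities of Del Pino and Dolbeault. The proof
uses no dimension reduction, spectral analysis or compactness. It covers all
subcritical exponents and gives a computable constant.
\end{abstract}

\section{Introduction}

A Gagliardo--Nirenberg--Sobolev (GNS) inequality bounds a Lebesgue norm of a
function by a norm of its gradient and a second Lebesgue norm. Let $n\geq 2$ and
$1<t<n/(n-2)$, where the upper bound is $+\infty$ if $n=2$, and let $\D$ be the
completion of $C_0^\infty(\R^n)$ for the norm $\|\na u\|_2+\|u\|_{t+1}$. We are
concerned with the family
\begin{equation}\label{eq:DD}
\|u\|_{2t}\leq A_{n,t}\|\na u\|_2^{\theta}\,\|u\|_{t+1}^{1-\theta},\qquad
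\theta=\frac{n(t-1)}{t(n+2+2t-nt)},\qquad u\in\D .
\end{equation}
Del Pino and Dolbeault \cite{DelPino} showed that the best constant $A_{n,t}$ is
attained exactly by the multiples, translates and dilates of
\[
v(x)=(1+|x|^2)^{-\frac1{t-1}}.
\]

The stability problem asks how close to an extremal a function must be when it
almost gives equality. For the $L^2$-Sobolev inequality it was solved by Bianchi
and Egnell \cite{Bianchi}, who combined the spectrum of the linearized operator
with concentration--compactness. Explicit constants were obtained in \cite{DEFFL},
and for the $L^p$-Sobolev inequality in \cite{ZhouZou}, by keeping the spectral
analysis and replacing compactness with rearrangements.

For \eqref{eq:DD}, we use the deficit of \cite{Nguyen,Seuffert2},
\[
\hatde[u]=\big(A_{n,t}\|\na u\|_2^{\theta}\,\|u\|_{t+1}^{1-\theta}\big)^{\nu}
-\|u\|_{2t}^{\nu},\qquad \nu=\frac{2t(n+2+2t-nt)}{4t+n-nt}.
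\]
The exponent $\nu$, written $4t/2(t)$ in \cite{Nguyen}, is characterized by
\begin{equation}\label{eq:nu}
\frac{\nu\theta}2+\frac{\nu(1-\theta)}{t+1}=1.
\end{equation}
For $n=2$ and $t=3$, Carlen and Figalli \cite{Carlen} bounded the $L^1$ distance
from $u^{2t}$ to the extremal densities by a multiple of $\hatde[u]^{1/2}$. They
lifted $u$ to $\R^4$ by a device of Bakry and applied the Bianchi--Egnell theorem
there. Seuffert extended that theorem to noninteger dimensions \cite{Seuffert1}
and so obtained the $L^1$ estimate for the family \eqref{eq:DD} \cite{Seuffert2}.
Starting from \cite{Seuffert1} as well, Nguyen \cite{Nguyen} proved a stronger
estimate which controls the gradient. A different line of work is based on
entropy and the fast diffusion equation \cite{DT,BDNS}. In particular, Bonforte,
Dolbeault, Nazaret and Simonov \cite{BDNS} estimate a relative Fisher information
by the deficit, first by concentration--compactness and then with an explicit
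constant which depends on the decay of $u$ at infinity.

The purpose of this paper is to prove Nguyen's theorem directly, in the following
form. We write $v_{1,x_0}=v(\cdot-x_0)$.

\begin{theorem}\label{main}
Let $n\geq2$ and $1<t<n/(n-2)$. There is a constant $K$, computable from $n$ and
$t$, such that every nonnegative $u\in\D$ with
\begin{equation}\label{eq:normal}
\|u\|_{2t}=\|v\|_{2t}\qquad\text{and}\qquad
\frac{t^2-1}{2n}\|\na u\|_2^2=\|u\|_{t+1}^{t+1}
\end{equation}
satisfies
\begin{equation}\label{eq:main}
\inf_{x_0\in\R^n}\left(\int_{\R^n}|\na u-\na v_{1,x_0}|^2dx
+\int_{\R^n}\Big|u^{\frac{t+1}2}-v_{1,x_0}^{\frac{t+1}2}\Big|^2dx\right)
\leq K\,\hatde[u].
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{Nguyen}, which treats the smaller range
$1<t<(2n+1)/(2n-3)$ with a constant that comes from the compactness argument of
\cite{Seuffert1}. Besides H\"older's inequality and calculus, our proof needs only
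the Sobolev embedding and \eqref{eq:DD}, both with arbitrary constants.

Here is the idea. Let $T$ be the Knothe map \cite{Knothe} which carries
$u^{2t}dx$ to $v^{2t}dx$. The transport proof of \eqref{eq:DD} shows that a small
deficit forces
\[
\partial_iT_i\approx1\qquad\text{and}\qquad T\approx\tfrac12\na(u^{1-t}).
\]
We want to conclude that $T$ is nearly a translation. The first relation is not
enough, since it ignores the off-diagonal derivatives and holds only with a weight
which need not satisfy a Poincar\'e inequality. However, the right-hand side of the
second relation does not depend on the order of the coordinates used to build $T$.
Hence the Knothe maps for all orderings nearly coincide. When $x_i$ is listed
first, the $i$th component depends on $x_i$ alone. So every $T_i$ is close to a
function of one variable, which one integration by parts shows to be nearly a
translation. This gives the $L^1$ estimate of Carlen--Figalli and Seuffert. An
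interpolation then turns it into \eqref{eq:main} with no loss in the exponent.

Several ingredients are borrowed. The computation in Proposition \ref{transport}
is that of Cordero-Erausquin, Nazaret and Villani \cite{CNV}, with the remainders
kept, and with the Brenier map replaced by the Knothe map as in Gromov's proof of
the isoperimetric inequality \cite{MS}. The plan of bounding the derivatives of a
transport map in $L^1$ by the square root of the deficit is due to Figalli, Maggi
and Pratelli \cite{FMP}, who work with the Brenier map and prove a trace
inequality for a modified set. Changing the first direction of the Knothe map is a
known way to study equality in Gromov's proof (see the introduction of
\cite{FMP}), and Knothe maps give quantitative estimates for log-concave measures
in \cite{CG,EK}. Figalli and Neumayer \cite{FN,Neumayer} used stability in a
Lebesgue norm to obtain gradient stability for the Sobolev inequality. To our
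knowledge, the quantitative comparison of the $n$ Knothe maps in Lemma \ref{L1} is
new.

The proof occupies \S2. We estimate the Knothe map in \S\ref{sec:knothe}, deduce
the $L^1$ bound in \S\ref{sec:L1}, and conclude in \S\ref{sec:end}.

\section{Proof of Theorem \ref{main}}

Integrals without limits are over $\R^n$ with respect to Lebesgue measure, and $C$
denotes positive constants which can be computed from $n$ and $t$. Put
\[
k=\frac2{t-1},\qquad \alpha=\frac{t-1}{2t}=\frac1{kt}=\frac1{k+2},\qquad
\beta=\frac{2k(kt-n)}{t+1}.
\]
The condition $t<n/(n-2)$ means that $n\alpha<1$, so $\beta>0$. We work with the
additive deficit
\[
\de=E[u]-E[v],\qquad\text{where}\quad E[u]=\int|\na u|^2+\beta\int u^{t+1}.
\]
Call $u$ \emph{admissible} if it is smooth, positive, equal to a constant multiple
of $v$ outside some ball, and $\|u\|_{2t}=\|v\|_{2t}$. General functions are
treated by approximation in the last step.

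\subsection{From the deficit to the Knothe map}\label{sec:knothe}

Let $u$ be admissible. For $0\leq i\leq n$, let $f_i(x_1,\dots,x_i)$ and
$g_i(x_1,\dots,x_i)$ be the integrals of $u^{2t}$ and $v^{2t}$ in the variables
$x_{i+1},\dots,x_n$. These functions are positive and continuous, and $f_0=g_0$.
The components $T_i=T_i(x_1,\dots,x_i)$ of the Knothe map $T$ are defined
successively by
\[
\int_{-\infty}^{x_i}\frac{f_i(x_1,\dots,x_{i-1},s)}{f_{i-1}(x_1,\dots,x_{i-1})}\,ds
=\int_{-\infty}^{T_i}\frac{g_i(T_1,\dots,T_{i-1},s)}{g_{i-1}(T_1,\dots,T_{i-1})}\,ds .
\]
Thus $T_i$ is continuous, and as a function of $x_i$ it is an increasing $C^1$
diffeomorphism of $\R$. Set
\[
\lambda_i=\partial_iT_i>0,\qquad J=\lambda_1\cdots\lambda_n,\qquad
\Lambda=\sum_{i=1}^n|\lambda_i-1|.
\]
Differentiating the $i$th equation in $x_i$ and multiplying over $i$ gives
$u^{2t}=v(T)^{2t}J$, that is,
\begin{equation}\label{eq:jac}
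u^{t-1}(1+|T|^2)=J^\alpha .
\end{equation}
The successive substitutions $y_n=T_n,\dots,y_1=T_1$ show that
$\int F(T)u^{2t}=\int Fv^{2t}$ for every Borel function $F\geq0$. In particular,
\begin{equation}\label{eq:moments}
\int u^{2t}|T|^2=\int v^{2t}|x|^2<\infty,\qquad
\int u^{t+1}J^\alpha=\int u^{2t}(1+|T|^2)=\int v^{t+1}.
\end{equation}

\begin{proposition}\label{transport}
If $u$ is admissible, then $\de\geq0$ and $J^\alpha\leq1+\Lambda$. If moreover
$\de\leq1$, then
\begin{equation}\label{eq:two}
\|\na u+ku^tT\|_2\leq\sqrt\de\qquad\text{and}\qquad
\int u^{t+1}\Lambda\leq C\sqrt\de .
\end{equation}
\end{proposition}

\begin{proof}
Integration by parts in $x_i$ gives
\begin{equation}\label{eq:ibp}
\int u^{t+1}\lambda_i=-(t+1)\int u^tT_i\,\partial_iu .
\end{equation}
To justify this, insert $\chi_R=\chi(\cdot/R)$, where $\chi\in C_0^\infty(\R^n)$ is
radially nonincreasing and equals $1$ near the origin. The extra term is at most
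$\|u^tT\|_2\|u\na\chi_R\|_2$, and $\|u\na\chi_R\|_2^2=O(R^{n-2-2k})\to0$ as
$R\to\infty$. The two sides converge by monotone and dominated convergence,
respectively.

Let $\Phi=\sum_i(\lambda_i-1)-(J^\alpha-1)/\alpha$. We claim that
\begin{equation}\label{eq:identity}
\de=\int|\na u+ku^tT|^2+\frac{2k}{t+1}\int u^{t+1}\Phi .
\end{equation}
Expand the square. By \eqref{eq:ibp}, the cross term cancels the contribution of
$\sum_i\lambda_i$. By \eqref{eq:moments}, what remains is $E[u]$ plus a number
independent of $u$. This number is $-E[v]$, because for $u=v$ we have $T(x)=x$,
$\Phi=0$ and $\na v+kv^tx=0$. This proves \eqref{eq:identity}.

Write $\sqrt{\lambda_i}=1+a_i$. Following Aldaz \cite{Aldaz}, apply the
arithmetic--geometric mean inequality to
$\sqrt{\lambda_1},\dots,\sqrt{\lambda_n},1$ with the weights
$\alpha,\dots,\alpha,1-n\alpha$:
\[
J^\alpha\leq\Big(1+\alpha\sum_ia_i\Big)^2
\leq1+2\alpha\sum_ia_i+n\alpha^2\sum_ia_i^2 .
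\]
As $\lambda_i-1=2a_i+a_i^2$, this says that $\Phi\geq(1-n\alpha)\sum_ia_i^2\geq0$.
In particular $J^\alpha\leq1+\Lambda$. From \eqref{eq:identity} we now get
$\de\geq0$, the first bound in \eqref{eq:two}, and $\int u^{t+1}a_i^2\leq C\de$.
If $\de\leq1$, then $\int u^{t+1}\leq E[u]/\beta\leq C$, and the second bound
follows from $|\lambda_i-1|\leq2|a_i|+a_i^2$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Controlling the \texorpdfstring{$L^1$}{L1} distance by reordering the
coordinates}\label{sec:L1}

We say that $u$ is \emph{centered} if each of the half-spaces $\{x_i<0\}$,
$1\leq i\leq n$, carries half of the mass of $u^{2t}$. Every admissible function
has a centered translate.

\begin{lemma}\label{L1}
Let $u$ be a centered translate of an admissible function, and suppose that
$\de\leq1$. Then $\|u^{2t}-v^{2t}\|_1\leq C\sqrt\de$.
\end{lemma}

\begin{proof}
Translating $u$ only translates the argument of its Knothe map and does not change
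$\de$. Hence all of \S\ref{sec:knothe} applies to $u$.

\medskip
$\bullet$ \emph{Step 1: $T_i$ is close to a function of $x_i$ alone.}
Fix $i$, build the Knothe map again with the variable $x_i$ listed first, and let
$\tau_i$ be its component in the direction $x_i$. Then $\tau_i=\tau_i(x_i)$ is an
increasing $C^1$ function of one variable, and $\tau_i(0)=0$ because $u$ and $v$
are centered. Since $E$ and $v$ are invariant under permutations of the
coordinates, Proposition \ref{transport} holds for the new map too. Thus
\begin{equation}\label{eq:tau}
\|\partial_iu+ku^t\tau_i\|_2\leq\sqrt\de,\qquad
\int u^{t+1}|\tau_i'-1|\leq C\sqrt\de .
\end{equation}
The first bounds in \eqref{eq:two} and \eqref{eq:tau} give
$k\|u^t(T_i-\tau_i)\|_2\leq2\sqrt\de$, whence by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:compare}
\int u^{2t}|T_i-\tau_i|\leq C\sqrt\de .
\end{equation}

$\bullet$ \emph{Step 2: $\tau_i$ is close to the identity.}
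Write $\tau=\tau_i$, and consider the functions of $x_i$
\[
h=\min\{1,|\tau-x_i|\},\qquad \psi=\sgn(x_i)\,(1+e^{-|\tau|})\,h .
\]
Since $h(0)=0$, the function $\psi$ is locally Lipschitz. Since $\tau$ has the
sign of $x_i$, we have $\psi'=\sgn(x_i)(1+e^{-|\tau|})h'-e^{-|\tau|}\tau'h$ almost
everywhere, with $|h'|\leq|\tau'-1|$. Therefore
\begin{equation}\label{eq:psi}
|\psi|\leq2,\qquad \tau\psi\geq|\tau|h,\qquad
\big|\psi'+e^{-|\tau|}h\big|\leq3|\tau'-1| .
\end{equation}
Both $u^{t+1}\psi$ and $\partial_i(u^{t+1}\psi)$ are integrable, so the latter has
integral zero. Together with \eqref{eq:tau}, this yields
\[
k(t+1)\int u^{2t}\tau\psi-\int u^{t+1}\psi'
=(t+1)\int u^t\psi\,(\partial_iu+ku^t\tau)\leq C\sqrt\de .
\]
Using \eqref{eq:psi}, the second bound in \eqref{eq:tau} and $k(t+1)>1$, we obtain
\[
\int\big(|\tau|u^{2t}+e^{-|\tau|}u^{t+1}\big)h\leq C\sqrt\de .
\]
Now $1\leq|\tau|+e^{-|\tau|}$, and $u^{2t}\leq u^{t+1}J^\alpha\leq
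u^{t+1}(1+\Lambda)$ by \eqref{eq:jac}. As $h\leq1$, it follows that
\begin{equation}\label{eq:h}
\int u^{2t}h\leq\int\big(|\tau|u^{2t}+e^{-|\tau|}u^{t+1}\big)h
+\int u^{t+1}\Lambda\leq C\sqrt\de .
\end{equation}

$\bullet$ \emph{Step 3: From the map to the densities.}
Let $m=\min\{1,|T(x)-x|\}$. Summing \eqref{eq:compare} and \eqref{eq:h} over $i$
gives $\int u^{2t}m\leq C\sqrt\de$. The function $\log(1+|x|^2)$ is $1$-Lipschitz
and $v\leq1$, so \eqref{eq:jac} implies
\[
(1-m)u^{t-1}\leq e^{-|T(x)-x|}\frac{J^\alpha}{1+|T(x)|^2}
\leq J^\alpha v^{t-1}\leq v^{t-1}+\Lambda .
\]
By the convexity of $s\mapsto s^{1/\alpha}$,
\[
\alpha(u^{2t}-v^{2t})\leq u^{t+1}(u^{t-1}-v^{t-1})\leq u^{2t}m+u^{t+1}\Lambda .
\]
Since $u^{2t}$ and $v^{2t}$ have the same integral, we conclude that
\[
\|u^{2t}-v^{2t}\|_1=2\int(u^{2t}-v^{2t})_+\leq C\sqrt\de .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:end}

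First let $u$ be a centered translate of an admissible function, and put
\[
w=u-v,\qquad z=u+v,\qquad D=\int|\na w|^2+\int z^{t-1}w^2,\qquad
I_p=\int z^{2t-p}|w|^p .
\]
In Steps 1 and 2 we show that
\begin{equation}\label{eq:goal}
D\leq C\de .
\end{equation}
Since $|w|\leq z$, we have $D\leq C(E[u]+E[v])\leq C(1+\de)$. This settles the
case $\de\geq1$, so we may assume that $\de\leq1$ and $D\leq C$.

\medskip
$\bullet$ \emph{Step 1: Expanding the deficit.}
For $q>2$, Taylor's formula gives
\[
B_q:=u^q-v^q-qv^{q-1}w=q(q-1)\,w^2\int_0^1(1-s)\big(su+(1-s)v\big)^{q-2}ds .
\]
As $\min\{s,1-s\}\,z\leq su+(1-s)v\leq z$, the function $B_q$ lies between two
positive multiples of $z^{q-2}w^2$, with factors depending only on $q$. From
$\na v=-kv^tx$ and $|x|^2=v^{1-t}-1$ we find
\[
-2\Delta v+\beta(t+1)v^t=2tk^2v^{2t-1}.
\]
Testing this equation with $w\in\D$ and using $\int u^{2t}=\int v^{2t}$, we get
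\[
2\int\na v\cdot\na w+\beta(t+1)\int v^tw=2tk^2\int v^{2t-1}w=-k^2\int B_{2t}.
\]
Hence $\de=\int|\na w|^2+\beta\int B_{t+1}-k^2\int B_{2t}$, and so
\begin{equation}\label{eq:garding}
D\leq C\de+CI_2 .
\end{equation}

$\bullet$ \emph{Step 2: Interpolating $I_2$.}
Since $z^{2t-1}|w|\leq2^{2t-1}|u^{2t}-v^{2t}|$, Lemma \ref{L1} gives
$I_1\leq C\de^{1/2}$. Let $r=4t/(t+1)$, so that $2<r<2t$ and $2t-r=r(t-1)/2$. With
$\omega=v^{(t-1)/2}=(1+|x|^2)^{-1/2}$, the bound $z\leq2v+|w|$ gives
\[
I_r\leq C\|\omega w\|_r^r+C\|w\|_{2t}^{2t}.
\]
As $|\na\omega|\leq\omega\leq1$, we have $\|\omega w\|_{H^1}^2\leq CD$, and the
Sobolev embedding $H^1(\R^n)\subset L^r(\R^n)$ bounds the first term by
$CD^{r/2}$. Next, $\|w\|_{t+1}\leq D^{1/(t+1)}$, and
$\|\na w\|_2\leq D^{1/2}\leq CD^{1/(t+1)}$ because $D\leq C$. So \eqref{eq:DD}
bounds the second term by $CD^{2t/(t+1)}=CD^{r/2}$. Thus $I_r\leq CD^{r/2}$.

Define $\sigma\in(0,1)$ by $\sigma+r(1-\sigma)=2$. H\"older's inequality gives
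\[
I_2\leq I_1^{\sigma}I_r^{1-\sigma}\leq C\de^{\sigma/2}D^{1-\sigma/2}.
\]
By \eqref{eq:garding} and Young's inequality, $D\leq C\de+D/2$. This proves
\eqref{eq:goal}.

\medskip
$\bullet$ \emph{Step 3: Approximation and normalization.}
Denote the left-hand side of \eqref{eq:main} by $d[u]^2$. Both $d$ and $E$ are
translation invariant, and
$|u^{(t+1)/2}-v^{(t+1)/2}|\leq\frac{t+1}2z^{(t-1)/2}|w|$. So \eqref{eq:goal} shows
that
\begin{equation}\label{eq:additive}
d[u]^2\leq C\big(E[u]-E[v]\big)
\end{equation}
for every admissible $u$.

Now let $u$ be as in Theorem \ref{main}. By mollifying the positive parts of an
approximating sequence, we find nonnegative $\varphi_j\in C_0^\infty(\R^n)$ which
converge to $u$ in $\D$, hence also in $L^{2t}$. For suitable $c_j\to1$, the
functions $u_j=c_j(\varphi_j+v/j)$ are admissible and converge to $u$ in $\D$.
Then $E[u_j]\to E[u]$. Also $d[u_j]\to d[u]$, because $d[u]$ is the distance in
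$L^2$ from $(\na u,u^{(t+1)/2})$ to a fixed set. Thus \eqref{eq:additive} holds
for $u$.

Finally, $v$ itself satisfies \eqref{eq:normal}, since by \eqref{eq:ibp}
\[
\int|\na v|^2=-k\int v^tx\cdot\na v=\frac{2n}{t^2-1}\int v^{t+1}.
\]
Hence the ratios $\|\na u\|_2^2/\|\na v\|_2^2$ and
$\|u\|_{t+1}^{t+1}/\|v\|_{t+1}^{t+1}$ have a common value $\mu$. By \eqref{eq:nu},
and because $v$ gives equality in \eqref{eq:DD},
\[
E[u]-E[v]=(\mu-1)E[v]\qquad\text{and}\qquad\hatde[u]=(\mu-1)\|v\|_{2t}^{\nu}.
\]
So \eqref{eq:additive} is \eqref{eq:main} with $K=CE[v]/\|v\|_{2t}^\nu$. \qed

\end{document}
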